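\documentclass[prl,aps,12pt,tightenlines]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Entropy Production and Thermal Resistance of a Dilute Gas at Every Knudsen Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Entropy production arguments give the thermal conductivity of a dilute gas up to a numerical factor. We derive from the linearized Boltzmann equation the exact form of the thermal resistance between two baths, for a vessel of any shape. At every density $n$, the resistance is the sum of the Fourier resistance, an explicit wall term $b/n$, and a positive superposition of terms $1/(n^2+\lambda)$. The heat current therefore rises strictly with the pressure, and the exact conductivity can be recovered from heat currents alone. Between identical plates, Sherman's interpolation formula is an upper bound on the heat flux, and the resistance is concave in the gap. An example shows that the exponent in $n^2$ cannot be lowered.
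\end{abstract}
\maketitle

\section{Introduction}

A gas that obeys Fourier's law, $\boldsymbol j=-\kappa\boldsymbol\nabla T$, has the thermal resistance
\begin{equation}\label{RF}
R_F=\frac{1}{\kappa K}
\end{equation}
between two baths. Here $\kappa$ is the thermal conductivity and $K$ depends only on the vessel. For unit area of two plates a distance $d$ apart, $K=1/d$. Zhang \cite{Zhang} obtained this resistance for a layer of dilute gas without using a temperature gradient. That work compares the entropy productions of a steady and a relaxing heat flux, invokes the principles of steepest entropy ascent and maximum entropy production, and finds
\begin{equation}\label{Z}
\kappa\approx\frac{\tau n\varepsilon^2v_{\rm th}^2}{3k_BT^2}.
\end{equation}
Here $n$ is the number density and $v_{\rm th}$ is a thermal speed. The relaxation time $\tau$ and the transferred energy $\varepsilon$ are only estimated.

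For an unbounded gas the exact $\kappa$ is classical. It is given by Chapman--Enskog theory \cite{CC}, or by Kohler's maximum principle for the entropy production \cite{Kohler,MS}. With $v_{\rm th}^2=3k_BT/m$, $\varepsilon^2=\frac52(k_BT)^2$ and a suitable $\tau$, Eq.~(\ref{Z}) is the first Chapman--Enskog approximation $\kappa_1\le\kappa$.

Less is known about the problem actually posed in Ref.~\cite{Zhang}, a gas of finite extent between two baths. The steady state exists at every Knudsen number \cite{EGKM}, and Fourier's law holds in the limit of small Knudsen number \cite{ELM,BGS}. Outside the limiting regimes one uses variational approximations \cite{BCP,Cer69}, numerical solutions \cite{OAS}, or the interpolation formula of Sherman and Lees \cite{Sherman,Lees}, which adds the Fourier and free-molecular resistances. Bounds are known for simpler equations, such as those of neutron transport \cite{Vlad,Davis} and of phonons in the relaxation-time approximation \cite{Allen}.

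We shall prove that, to first order in the temperature difference, the resistance $R=(T_2-T_1)/J$ of a Boltzmann gas carrying the heat current $J$ is
\begin{equation}\label{main}
\boxed{\;R(n)=\frac{1}{\kappa K}+\frac{b}{n}+\int_{[0,\infty)}\frac{\mu(d\lambda)}{n^2+\lambda}\;}
\end{equation}
for every $n>0$, that is, at every Knudsen number. The constant $\kappa$ is the exact conductivity, $b>0$ is an explicit wall constant, and $\mu$ is a nonnegative measure that does not depend on $n$. The result of Ref.~\cite{Zhang} is an estimate of the first term. We then deduce monotonicity in the pressure, a convergent sequence of bounds on $\kappa$, and explicit bounds for plates.

To our knowledge, Eq.~(\ref{main}) and these consequences are new. The tools have a history. The splitting into even and odd parts is due to Vladimirov \cite{Vlad}, and the use of reciprocity at the walls to Cercignani \cite{Cer69}. The minimum principle below is a kinetic form of Thomson's principle for conductors. Integral representations of a similar kind are known for composites \cite{Bergman} and for advection--diffusion \cite{AM}. Our first task is to write down the entropy production.

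\section{Entropy Production of Dilute Gas}

We take $m=k_B=T=1$. The gas fills a bounded connected domain $\Omega\subset\mathbb R^D$ with smooth boundary, where $D=1,2$ or $3$. Velocities are always three-dimensional. The boundary consists of two disjoint nonempty closed parts $\Gamma_1$ and $\Gamma_2$, held at temperatures $1+\theta_1$ and $1+\theta_2$. This covers plates, cylinders of any cross section, and a body of any shape in an enclosure.

Write the distribution function as $nM(1+f)$, where $M=(2\pi)^{-3/2}e^{-|v|^2/2}$, and put $\langle g\rangle=\int gM\,dv$. The steady state satisfies
\begin{equation}\label{BE}
v\cdot\nabla f+nLf=0,
\end{equation}
where $L$ is the linearized collision operator. The collision kernel is $|v-v_*|^\gamma q(\cos\chi)$, with $0\le\gamma\le1$, $0\le q\le C|\cos\chi|$ and $q\not\equiv0$. Here $\chi$ is the angle between $v-v_*$ and the line of impact. Hard spheres and cutoff Maxwell molecules are included.

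We use the following standard facts \cite{Grad,Cer88}. The operator $L$ is symmetric and nonnegative, and it commutes with rotations and with $v\to-v$. Its null space $\mathcal N$ is spanned by $1$, $v$ and $|v|^2$. On $\mathcal N^\perp$, the form $\langle gLg\rangle$ is bounded above and below by multiples of $\langle\omega g^2\rangle$, where $\omega=(1+|v|)^\gamma$. Thus $L$ can be inverted there, and $\kappa$ is defined by
\begin{equation}
A=\tfrac12(|v|^2-5)v,\qquad \hat A=L^{-1}A,\qquad \langle A_i\hat A_j\rangle=\kappa\,\delta_{ij}.
\end{equation}
The function $\hat A$ is a radial function times $v$, and it is square integrable against $M$ with every polynomial weight.

Concerning the walls, let $v_\perp$ be the normal component of $v$, counted positive into the gas. At each wall point put
\begin{equation}
[g,g']=\int_{v_\perp>0}v_\perp\,gg'M\,dv,\qquad e=\tfrac12(|v|^2-4).
\end{equation}
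Then $[1,e]=0$ and $[e,e]=\sqrt{2/\pi}$. For $v_\perp>0$ write $f_\pm(v)=f(\pm v)$. A wall preserves the Maxwellians at its own temperature, so the boundary condition is
\begin{equation}\label{BC}
f_+-\theta_ke=S(f_--\theta_ke)\qquad\text{on }\Gamma_k .
\end{equation}
The scattering operator $S$ may vary measurably along the wall. We assume that $S$ is self-adjoint for $[\cdot,\cdot]$, which is reciprocity, and that $S1=1$. We also assume that $\|S\|\le\eta<1$ on $1^\perp$, with $\eta$ the same at all points. Then
\begin{equation}
W=(1+S)(1-S)^{-1}
\end{equation}
is positive and bounded on $1^\perp$, with a bounded inverse.

For example, let $\Pi$ be the projection on constants, and let $Q$ reverse the tangential velocity. A Maxwell wall with accommodation coefficient $0<\alpha\le1$ has $S=(1-\alpha)Q+\alpha\Pi$. In this case $W=w\equiv(2-\alpha)/\alpha$ on the functions in $1^\perp$ that are even under $Q$.

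Call $g(x,v)$ \emph{regular} if $\int_\Omega\langle\omega g^2+\omega^{-1}(v\cdot\nabla g)^2\rangle$ and $\int_{\partial\Omega}\langle|v_\perp|g^2\rangle$ are finite. Regular functions obey Green's formula,
\begin{equation}\label{Green}
\int_\Omega\langle g\,v\cdot\nabla g'+g'\,v\cdot\nabla g\rangle=-\int_{\partial\Omega}\langle v_\perp gg'\rangle .
\end{equation}

The problem (\ref{BE}), (\ref{BC}) has a regular solution. To see this, we use the linear $L^2$ theory of Ref.~\cite{EGKM}. It states that, if $\|\beta\|^2=\int_{\partial\Omega}[\beta,\beta]<\infty$ and $\int_{\partial\Omega}[1,\beta]=0$, then Eq.~(\ref{BE}) with $f_+=\Pi f_-+\beta$ has a unique regular solution with $\int_\Omega\langle f\rangle=0$. Take $\beta\perp1$ at each wall point. Equation (\ref{Green}) with $g=g'=f$ gives $\|f_-\|\le\|f_+\|$, and hence $\|(1-\Pi)f_-\|\le\|\beta\|$. The map
\[
\beta\mapsto S(1-\Pi)f_-+\theta_k(1-S)e
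\]
is therefore a contraction, and its fixed point gives Eq.~(\ref{BC}).

Now write $f=\phi+u/n$, with $\phi$ even and $u$ odd under $v\to-v$. The heat flux density is $j=\langle Au\rangle$. Equations (\ref{BE}) and (\ref{BC}) become
\begin{gather}
v\cdot\nabla\phi+Lu=0,\qquad v\cdot\nabla u+n^2L\phi=0,\label{EO}\\
[1,u]=0,\qquad \phi=\theta_ke-\frac1nWu+c(x)\qquad\text{on }\Gamma_k,\ v_\perp>0,\label{EOB}
\end{gather}
where $c(x)$ is independent of $v$.

We shall compare $u$ with other candidates. A \emph{flow} is a regular odd function $u$ that conserves mass and energy and does not cross the walls:
\begin{equation}
\langle v\cdot\nabla u\rangle=\langle|v|^2\,v\cdot\nabla u\rangle=0\ \text{ in }\Omega,\qquad [1,u]=0\ \text{ on }\partial\Omega.
\end{equation}
Flows form a linear space that does not depend on $n$. For a flow, $v\cdot\nabla u$ is orthogonal to $\mathcal N$, so $v\cdot\nabla u=-L\psi$ for an even $\psi$. The steady state is a flow, with $\psi=n^2\phi$. The heat current of a flow is
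\begin{equation}\label{Jdef}
J(u)=2\int_{\Gamma_2}[e,u]=-2\int_{\Gamma_1}[e,u].
\end{equation}
The two expressions agree by Eq.~(\ref{Green}) with $g=e$ and $g'=u$. A \emph{unit flow} has $J=1$.

On flows we define three nonnegative symmetric forms,
\begin{equation}
\mathcal A(u,u')=\int_\Omega\langle uLu'\rangle,\quad
\mathcal B(u,u')=2\int_{\partial\Omega}[u,Wu'],\quad
\mathcal C(u,u')=\int_\Omega\langle\psi L\psi'\rangle,
\end{equation}
and their combination
\begin{equation}\label{sigma}
\sigma_n=\mathcal A+\frac{\mathcal B}{n}+\frac{\mathcal C}{n^2}.
\end{equation}
In the steady state, $\sigma_n(u,u)$ is the total entropy production. Collisions contribute $n^2\int_\Omega\langle fLf\rangle=\mathcal A+\mathcal C/n^2$, and the walls contribute $\mathcal B/n$.

We need two lower bounds. Let $\vartheta$ be the harmonic function in $\Omega$ equal to $0$ on $\Gamma_1$ and $1$ on $\Gamma_2$. The constant in Eq.~(\ref{RF}) is $K=\int_\Omega|\nabla\vartheta|^2$. For any flow, $|j|^2=\langle(j\cdot\hat A)Lu\rangle$, so the Schwarz inequality for $L$ gives
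\begin{equation}\label{local}
\langle uLu\rangle\ge|j|^2/\kappa .
\end{equation}
Equation (\ref{Green}) with $g=\frac12(|v|^2-5)\vartheta$ and $g'=u$ gives $J=-\int_\Omega j\cdot\nabla\vartheta$. Thus $J^2\le K\int_\Omega|j|^2$, and
\begin{equation}\label{Alow}
\mathcal A(u,u)\ge R_F\,J(u)^2 .
\end{equation}
On each $\Gamma_k$, the Schwarz inequality for $W$ gives $J^2\le H_k\cdot2\int_{\Gamma_k}[u,Wu]$, where $H_k=2\int_{\Gamma_k}[e,W^{-1}e]$. Therefore
\begin{equation}\label{Blow}
\mathcal B(u,u)\ge b\,J(u)^2,\qquad b=\frac1{H_1}+\frac1{H_2}.
\end{equation}
For Maxwell walls, in ordinary units and with $\bar v=\sqrt{8k_BT/\pi m}$,
\begin{equation}\label{bM}
b=\frac1{k_B\bar v}\left(\frac{2-\alpha_1}{\alpha_1|\Gamma_1|}+\frac{2-\alpha_2}{\alpha_2|\Gamma_2|}\right).
\end{equation}

We also need trial flows. Let $a$ be either $\hat A/\kappa$ or $\frac25A$. In both cases $a=a_0(|v|)v$, $\langle v_ia_j\rangle=0$ and $\langle A_ia_j\rangle=\delta_{ij}$. Put
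\begin{equation}\label{trial}
u_a=-\frac1K\,a\cdot\nabla\vartheta .
\end{equation}
Since $\vartheta$ is harmonic, $v\cdot\nabla u_a$ has zero mean on every sphere in velocity space. Moreover $\langle vu_a\rangle=0$ and $\langle Au_a\rangle=-\nabla\vartheta/K$. Hence $u_a$ is a unit flow, and
\begin{equation}\label{Atrial}
\mathcal A(u_a,u_a)=\frac1{\kappa K}\ \text{ for }a=\hat A/\kappa,\qquad
\mathcal A(u_a,u_a)=\frac1{\kappa_1K}\ \text{ for }a=\tfrac25A .
\end{equation}
Here $\kappa_1=25/(4\langle A_xLA_x\rangle)=\frac52n\tau$, where $1/\tau=n\langle A_xLA_x\rangle/\langle A_x^2\rangle$ is the initial decay rate of the heat flux in the state $f=A_x$. This is the meaning of $\tau$ that turns Eq.~(\ref{Z}) into $\kappa_1$.

\section{Thermal Resistance and Thermal Conductivity of Dilute Gas}

Let $(\phi,u)$ be a steady state, and let $u'$ be any flow. Apply Eq.~(\ref{Green}) to $\phi$ and $u'$. By Eq.~(\ref{EO}), the left side is $-\mathcal A(u,u')-\mathcal C(u,u')/n^2$. By Eqs.~(\ref{EOB}) and (\ref{Jdef}), the right side is
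\[
-2\int_{\partial\Omega}[\phi,u']=-(\theta_2-\theta_1)J(u')+\frac1n\mathcal B(u,u').
\]
We obtain
\begin{equation}\label{id0}
\sigma_n(u,u')=(\theta_2-\theta_1)J(u').
\end{equation}

Let $\theta_2>\theta_1$. The choice $u'=u_a$ shows that $\sigma_n(u,u)\neq0$, and then $u'=u$ shows that $J(u)>0$. So $R(n)=(\theta_2-\theta_1)/J(u)$ is finite and positive. The unit flow $u_n=u/J(u)$ satisfies
\begin{equation}\label{id}
\sigma_n(u_n,u')=R(n)\qquad\text{for every unit flow }u'.
\end{equation}
It follows that $\sigma_n(u',u')=R(n)+\sigma_n(u'-u_n,u'-u_n)$, and hence
\begin{equation}\label{min}
R(n)=\min_{J(u')=1}\sigma_n(u',u').
\end{equation}

This justifies the selection rule of Ref.~\cite{Zhang}. A flow with current $J$ produces entropy at a rate of at least $RJ^2$, while the baths gain entropy at the rate $(\theta_2-\theta_1)J$. If the production does not exceed that gain, then $0\le J\le(\theta_2-\theta_1)/R$. The steady state attains the upper end.

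We now turn to the dependence on $n$. Define
\begin{equation}
X(n)=R(n)-R_F-\frac bn,\qquad h(n^2)=n^2X(n).
\end{equation}
Equations (\ref{Alow}) and (\ref{Blow}) give $X\ge0$. Inserting $u_a$ with $a=\hat A/\kappa$ into Eq.~(\ref{min}) gives
\begin{equation}\label{Xup}
0\le X(n)\le\frac{\mathcal B(u_a,u_a)-b}{n}+\frac{\mathcal C(u_a,u_a)}{n^2}.
\end{equation}

The steady flow depends continuously on the density. Indeed, put $\rho=\max(n/n',n'/n)$. Then $\sigma_n\le\rho^2\sigma_{n'}$ and $\sigma_{n'}\le\rho^2\sigma_n$ as quadratic forms. By Eq.~(\ref{min}), $R(n')\le\rho^2R(n)$, so
\begin{equation}\label{cont}
\sigma_n(u_{n'}-u_n,u_{n'}-u_n)=\sigma_n(u_{n'},u_{n'})-R(n)\le(\rho^4-1)R(n).
\end{equation}

Take distinct densities $n_1,\dots,n_k$. Write $s_i=n_i^2$, $u_i=u_{n_i}$ and $\mathcal A_{ij}=\mathcal A(u_i,u_j)$, and define $\mathcal B_{ij}$ and $\mathcal C_{ij}$ likewise. Each steady flow may be used as the test flow for another. Equation (\ref{id}) then gives
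\begin{align}
n_i^2R(n_i)&=n_i^2\mathcal A_{ij}+n_i\mathcal B_{ij}+\mathcal C_{ij},\nonumber\\
n_j^2R(n_j)&=n_j^2\mathcal A_{ij}+n_j\mathcal B_{ij}+\mathcal C_{ij}.
\end{align}
Subtraction removes $\mathcal C_{ij}$, and we find
\begin{equation}\label{Loew}
\Lambda_{ij}\equiv\frac{h(s_i)-h(s_j)}{s_i-s_j}=(\mathcal A_{ij}-R_F)+\frac{\mathcal B_{ij}-b}{n_i+n_j}.
\end{equation}
By Eq.~(\ref{cont}), the right side is continuous in $(n_i,n_j)$. Thus $h$ is continuously differentiable, and Eq.~(\ref{Loew}) also holds for $i=j$, with $\Lambda_{ii}=h'(s_i)$.

The matrix $\Lambda$ is positive semidefinite. For real $c_i$, consider the flows $z_t=\sum_ic_i\exp(-n_it)\,u_i$, whose currents are $J(z_t)=\sum_ic_i\exp(-n_it)$. Since $1/(n_i+n_j)=\int_0^\infty\exp[-(n_i+n_j)t]\,dt$,
\begin{equation}
\sum_{i,j}c_ic_j\Lambda_{ij}=\mathcal A(z_0,z_0)-R_FJ(z_0)^2+\int_0^\infty\big\{\mathcal B(z_t,z_t)-bJ(z_t)^2\big\}\,dt .
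\end{equation}
This is nonnegative by Eqs.~(\ref{Alow}) and (\ref{Blow}).

We can now use Loewner's theorem \cite{Loewner,SSV}. It states that, if $h\ge0$ is continuously differentiable on $(0,\infty)$ and all its matrices of divided differences $\Lambda$ are positive semidefinite, then
\begin{equation}
h(s)=c_0s+\int_{[0,\infty)}\frac{s}{s+\lambda}\,\mu(d\lambda).
\end{equation}
Here $c_0\ge0$, and $\mu$ is a nonnegative measure with $\int(1+\lambda)^{-1}\mu(d\lambda)<\infty$. In our case $c_0=\lim_{n\to\infty}X(n)=0$, by Eq.~(\ref{Xup}). Dividing by $s=n^2$ proves Eq.~(\ref{main}).

The first consequence is that $R$ is strictly decreasing, while $n^2R$ is increasing. So in every vessel the heat current rises strictly with the pressure, and never faster than its square. It tends to the Fourier value and never reaches it. A single value $R(n_0)$ also bounds the whole curve, because $X(n)$ lies between $X(n_0)$ and $(n_0/n)^2X(n_0)$.

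The second consequence is a formula for $\kappa$. We can absorb $b/n$ into the integral in Eq.~(\ref{main}) by using the measure $\tilde\mu=\mu+b\,d\lambda/(\pi\sqrt\lambda)$. For a sequence of distinct densities, put
\begin{equation}\label{Rk}
R^{(k)}=\sum_{i=1}^kR(n_i)\prod_{\substack{j\le k\\ j\ne i}}\frac{n_i^2}{n_i^2-n_j^2}.
\end{equation}
This is the divided difference of $s^{k-1}R(\sqrt s)$ at $s_1,\dots,s_k$. The divided difference of $s^{k-1}$ is $1$, and that of $s^{k-1}/(s+\lambda)$ is $\lambda^{k-1}/\prod_i(s_i+\lambda)$. Therefore
\begin{equation}
R^{(k)}=R_F+\int\frac{\tilde\mu(d\lambda)}{s_1+\lambda}\prod_{i=2}^k\frac{\lambda}{s_i+\lambda}.
\end{equation}
The product decreases with $k$, and it tends to zero for each $\lambda$ if $\sum_in_i^2=\infty$. Under this condition, dominated convergence gives
\begin{equation}\label{kappa}
\frac1{KR^{(1)}}<\frac1{KR^{(2)}}<\cdots<\kappa,\qquad
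\kappa=\lim_{k\to\infty}\frac1{KR^{(k)}} .
\end{equation}

Like Eq.~(\ref{Z}), this formula involves no temperature gradient in the gas, but it is exact. It needs no knowledge of the wall law. The densities may all lie in an interval where the mean free path far exceeds the size of the vessel, although Eq.~(\ref{Rk}) is then very sensitive to errors in $R$.

\section{Heat Flux between Two Plates}

Let $\Omega=(0,d)$, with $\Gamma_2$ at $x=0$. We identify the velocity half-spaces of the two walls by $v\to-v$, and call the wall operators $W_2$ and $W_1$. Without collisions, $\phi$ and $u$ are independent of $x$, and Eq.~(\ref{EOB}) gives $(W_1+W_2)u=n(\theta_2-\theta_1)e$. The free-molecular resistance is thus
\begin{equation}\label{FM}
R_{\rm FM}=\frac{1}{2n\,[e,(W_1+W_2)^{-1}e]}.
\end{equation}
It equals $b/n$ for identical walls, $W_1=W_2$, and also for any two Maxwell walls. In these cases the first two terms of Eq.~(\ref{main}) are exactly Sherman's formula, $d/\kappa+R_{\rm FM}$. So that formula never underestimates the heat flux, and its error in the resistance is the integral in Eq.~(\ref{main}).

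For Maxwell walls we can bound the error explicitly. The trial flow with $a=\frac25A$ is $u_a=\frac25A_x$, and it has $\mathcal C=0$. Under the weight $v_x^3M$ on $v_x>0$, whose total mass is $\sqrt{2/\pi}$, the variable $|v|^2/2$ has mean $3$ and variance $3$. Hence $[A_x,A_x]=\frac{13}4\sqrt{2/\pi}$, and
\[
\mathcal B(u_a,u_a)=\frac{26}{25}\sqrt{\frac2\pi}\,(w_1+w_2)=\frac{104}{25\pi}\,b .
\]
Equations (\ref{Atrial}) and (\ref{min}) then give, at every Knudsen number and for all $\alpha_1,\alpha_2\in(0,1]$,
\begin{equation}\label{two}
\frac d\kappa+R_{\rm FM}\;\le\;R\;\le\;\frac d{\kappa_1}+\frac{104}{25\pi}R_{\rm FM}.
\end{equation}
The constant is $104/(25\pi)\approx1.324$. The same number enters Loyalka's approximation to the temperature jump \cite{Loyalka}. The ratio $\kappa/\kappa_1$ is $1$ for Maxwell molecules, and its known numerical value for hard spheres is $1.025$ \cite{PA}.

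Next we vary the gap. Rescaling $x$ shows that $R=r(\delta)/n$, where $\delta=nd$ and $r(\delta)$ is the resistance at unit density and gap $\delta$. Suppose that the walls are identical. The map $u(x,v)\mapsto u(\delta-x,v)$ then preserves unit flows and $\sigma_1$. By convexity, there is a minimizer in Eq.~(\ref{min}) with $u(\delta-x,v)=u(x,v)$.

Let $I$ be the central interval of length $\ell<\delta$, and put
\[
E=\int_I\langle uLu+\psi L\psi\rangle\,dx .
\]
For almost every $v$, the function $u$ is absolutely continuous in $x$ and has the same value at both ends of $I$. So we may cut $I$ out, or insert a second copy of it. The results are unit flows for the gaps $\delta-\ell$ and $\delta+\ell$, with unchanged wall values. Equation (\ref{min}) gives
\begin{equation}\label{cut}
r(\delta-\ell)\le r(\delta)-E,\qquad r(\delta+\ell)\le r(\delta)+E .
\end{equation}
Adding these shows that $r$ is midpoint concave. It is continuous by Eq.~(\ref{main}), so it is concave. Also $j_x=1$ throughout the gap, so Eq.~(\ref{local}) gives $E\ge\ell/\kappa$. The first inequality in (\ref{cut}) then shows that $r(\delta)-\delta/\kappa$ is nondecreasing. It is bounded by Eq.~(\ref{Xup}), since $\mathcal C(u_a,u_a)=0$ for plates.

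To find the limit $\delta\to0$, take flows independent of $x$ whose values on $v_x>0$ are bounded functions in $1^\perp$ approximating $W^{-1}e/(2[e,W^{-1}e])$. After normalization to $J=1$, they have $\mathcal C=0$, $\mathcal A=O(\delta)$, and $\mathcal B$ as close to $b$ as we wish. Hence $r(0^+)=b$, and the constant $b$ in Eq.~(\ref{main}) cannot be increased in general.

For identical walls we have therefore shown that
\begin{equation}\label{plates}
R=\frac d\kappa+Y(nd)\,R_{\rm FM},
\end{equation}
where $Y$ is \emph{nondecreasing, concave and bounded}, with $Y(0^+)=1$. In particular, the ratio of the heat flux to its free-molecular value decreases strictly with $nd$. It has no analogue of the Knudsen minimum.

Finally, we show that this last property fails for unlike walls, and that the exponent in $n^2$ is optimal. Let $\Pi_\perp$ and $\Pi_\parallel$ be the projections that average over the normal and the tangential velocity. For $0<\epsilon<1$ take
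\begin{equation}
S_2=(1-\epsilon)\Pi_\perp Q+\epsilon\Pi,\qquad S_1=(1-\epsilon)\Pi_\parallel+\epsilon\Pi .
\end{equation}
Both satisfy our assumptions. The first wall thermalizes mainly the normal motion, and the second mainly the tangential motion.

Split $e=e_\perp+e_\parallel$, where $e_\perp=\frac12(v_x^2-2)$. The two parts are orthogonal to each other and to $1$, and each has squared norm $1/\sqrt{2\pi}$. With $w_\epsilon=(2-\epsilon)/\epsilon$,
\[
W_2e_\perp=e_\perp,\quad W_2e_\parallel=w_\epsilon e_\parallel,\quad
W_1e_\parallel=e_\parallel,\quad W_1e_\perp=w_\epsilon e_\perp .
\]
Equation (\ref{FM}) gives $nR_{\rm FM}=\sqrt{\pi/2}\,/\epsilon$. Below, $C$ denotes constants independent of $\epsilon$ and $\delta$. The function
\[
u=\sqrt{\pi/2}\;{\rm sgn}(v_x)\big\{(1-x/\delta)e_\perp+(x/\delta)e_\parallel\big\}
\]
is a unit flow on which $W=1$ at both walls. It gives $r\le C(\delta+1+1/\delta)$.

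Conversely, for any unit flow put $p(x)=\langle v_xe_\parallel u\rangle$, so that $1-p=\langle v_xe_\perp u\rangle$. The Schwarz inequality at the walls gives $p(0)^2+(1-p(\delta))^2\le C\epsilon\,\mathcal B(u,u)$. Since $p'=-\langle e_\parallel L\psi\rangle$, we also have $(p(\delta)-p(0))^2\le C\delta\,\mathcal C(u,u)$. The three quantities $p(0)$, $p(\delta)-p(0)$ and $1-p(\delta)$ sum to $1$, so $1\le C(\epsilon+\delta)r$. The two bounds on $r$ yield
\begin{equation}\label{sharp}
\frac1{Cn^2d}\le R\le\frac C{n^2d}\qquad\text{for }\epsilon\le nd\le1 .
\end{equation}

Thus the heat flux can grow as $n^2$ over an arbitrarily wide range of densities. No exponent $\gamma'<2$ makes $n^{\gamma'}R$ nondecreasing for all walls. At $nd=1$ the flux exceeds its free-molecular value by a factor of order $1/\epsilon$. So Sherman's formula can fail by any factor for unlike walls, while Eq.~(\ref{main}) remains valid. A related enhancement by collisions is known for electrons in constrictions \cite{GIFL}.

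\section{Conclusion}

The entropy production of a dilute gas between two baths has three parts, which scale as $1$, $1/n$ and $1/n^2$ on a fixed space of flows. Comparing steady states at different densities then fixes the form (\ref{main}) of the thermal resistance in a vessel of any shape. The heat current rises strictly with the pressure, and it determines the exact conductivity through Eq.~(\ref{kappa}). For plates we have obtained the bounds (\ref{two}), the concavity law (\ref{plates}), and the example (\ref{sharp}), which shows that the exponent $2$ is optimal. These results concern linear response and cutoff hard potentials. We have not computed the measure $\mu$ for a particular gas, and we make no claim about large temperature differences.

\begin{thebibliography}{99}
\bibitem{Zhang} Y.-J. Zhang, {\it Entropy production and thermal conductivity of a dilute gas}, arXiv:1006.2920.
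\bibitem{CC} S. Chapman and T. G. Cowling, {\it The Mathematical Theory of Non-Uniform Gases}, 3rd ed. (Cambridge University Press, 1970).
\bibitem{Kohler} M. Kohler, Z. Phys. {\bf 124}, 772 (1948).
\bibitem{MS} L. M. Martyushev and V. D. Seleznev, Phys. Rep. {\bf 426}, 1 (2006).
\bibitem{EGKM} R. Esposito, Y. Guo, C. Kim and R. Marra, Commun. Math. Phys. {\bf 323}, 177 (2013); arXiv:1111.5843.
\bibitem{ELM} R. Esposito, J. L. Lebowitz and R. Marra, Commun. Math. Phys. {\bf 160}, 49 (1994).
\bibitem{BGS} T. Bodineau, I. Gallagher and L. Saint-Raymond, {\it A microscopic view on the Fourier law}, arXiv:1912.03947.
\bibitem{BCP} P. Bassanini, C. Cercignani and C. D. Pagani, Int. J. Heat Mass Transfer {\bf 10}, 447 (1967).
\bibitem{Cer69} C. Cercignani, J. Stat. Phys. {\bf 1}, 297 (1969).
\bibitem{OAS} T. Ohwada, K. Aoki and Y. Sone, in {\it Rarefied Gas Dynamics: Theoretical and Computational Techniques} (AIAA, 1989), p. 70.
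\bibitem{Sherman} F. S. Sherman, in {\it Rarefied Gas Dynamics}, edited by J. A. Laurmann, Vol. 2 (Academic Press, 1963), p. 228.
\bibitem{Lees} L. Lees, J. Soc. Ind. Appl. Math. {\bf 13}, 278 (1965).
\bibitem{Vlad} V. S. Vladimirov, Trudy Mat. Inst. Steklov {\bf 61}, 3 (1961).
\bibitem{Davis} J. A. Davis, Nucl. Sci. Eng. {\bf 31}, 127 (1968).
\bibitem{Allen} P. B. Allen, {\it Heat conduction by phonons across a film}, arXiv:1308.2890.
\bibitem{Bergman} D. J. Bergman, Phys. Rep. {\bf 43}, 377 (1978).
\bibitem{AM} M. Avellaneda and A. J. Majda, Phys. Rev. Lett. {\bf 62}, 753 (1989).
\bibitem{Grad} H. Grad, in {\it Rarefied Gas Dynamics}, edited by J. A. Laurmann, Vol. 1 (Academic Press, 1963), p. 26.
\bibitem{Cer88} C. Cercignani, {\it The Boltzmann Equation and Its Applications} (Springer, 1988).
\bibitem{Loewner} K. L\"owner, Math. Z. {\bf 38}, 177 (1934).
\bibitem{SSV} R. L. Schilling, R. Song and Z. Vondra\v{c}ek, {\it Bernstein Functions}, 2nd ed. (De Gruyter, 2012).
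\bibitem{Loyalka} S. K. Loyalka, J. Chem. Phys. {\bf 48}, 5432 (1968).
\bibitem{PA} C. L. Pekeris and Z. Alterman, Proc. Natl. Acad. Sci. USA {\bf 43}, 998 (1957).
\bibitem{GIFL} H. Guo, E. Ilseven, G. Falkovich and L. S. Levitov, Proc. Natl. Acad. Sci. USA {\bf 114}, 3068 (2017).
\end{thebibliography}
\end{document}
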